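\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse stability of multidimensional persistence]{Inverse stability of multidimensional persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniformly close functions have close persistence modules. We prove that, with two or more parameters, a common rough noise reverses this implication. If $B$ is an $\R^n$-valued fractional Brownian field on $[0,1]^d$ and $n\ge2$, then almost surely the interleaving distance between the degree zero modules of $B+f$ and $B+g$ is asymptotic to $\|f-g\|_\infty$, uniformly on bounded sets of any H\"older class smoother than $B$. We also construct balls in H\"older spaces on which degree zero persistent homology is arbitrarily close to an isometry. Two parameters suffice in every dimension $d$. In contrast, for $d\ge 2n$ no stable distance between persistence spaces, or equivalently between persistent Betti numbers, satisfies such an inverse inequality.
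\end{abstract}

\maketitle

\section{Introduction}

Persistent homology describes a function by following the homology of its sublevel sets. Its use in data analysis rests on stability: a small change of a real-valued function produces a small change of its persistence diagram \cite{CEH}. Stability says that similar data have similar descriptors. To compare data by their descriptors one would also like to know that different data have different descriptors.

For a function with values in $\R^n$, the sublevel sets give a multidimensional persistence module. These modules are stable in the interleaving distance $d_I$ \cite{Le}, but have no complete discrete invariant \cite{CZ}. For this reason one often keeps only the persistent Betti numbers. They are stable in the matching distance \cite{CDFFL}, and Cerri and Landi \cite{CL} represented them by a \emph{persistence space}, which is stable in the Hausdorff distance. All these results bound a distance between descriptors by the uniform distance between functions. Can such an inequality be reversed? And does the answer change when the module is replaced by its persistence space?

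Persistent homology does not see reparametrizations of the domain, so some restriction is needed. Earlier work on this inverse problem, part of which is surveyed in \cite{OS}, goes in three directions.
\begin{itemize}
\item The fibers of persistent homology have been described for one parameter \cite{Cu,LT}, and recently for several parameters on a fixed finite complex \cite{HTT}.
\item Injectivity can be obtained from families of descriptors. Examples are the persistent homology transform \cite{TMB,CMT} and the theorem of Frosini and Landi \cite{FL} on generic plane curves and their reflections.
\item Lipschitz inverses are known for the labelled family of diagrams of the small subsets of a point cloud \cite{SWB}, and for finite-dimensional signals observed at several diffusion times \cite{PGPR}.
\end{itemize}

Here we use a single module, in homology degree zero, and an infinite-dimensional set of functions. Let $B:[0,1]^d\to\R^n$ be a fractional Brownian field of index $s$, with $n\ge 2$, and let $s<t\le1$. Our main result (Inverse Stability Theorem~\ref{main}) is that, almost surely,
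$$
\Delta\le\|f-g\|_\infty\le\Delta+C\Delta^\theta,\qquad \Delta=d_I(B+f,B+g),
$$
for all $f,g$ with bounded $t$-H\"older seminorm, where $\theta$ is any number in $(1,t/s)$. Thus, after adding a fixed noise of arbitrarily small amplitude, persistent homology is a bi-Lipschitz embedding, and the stability inequality is asymptotically an equality. We know of no earlier inverse inequality of this kind in which the number of parameters is independent of $d$.

The reason is that a component of a one-parameter filtration is born at a number, whereas a component of a two-parameter filtration is born along a curve. Interleavings approximately preserve these curves. The noise creates small wells everywhere, and their curves are so varied that they reveal where each well is. An interleaving must then match each well with itself.

With a designed function in place of $B$, the perturbations may be as rough as the noise, and the distortion may be made arbitrarily close to $1$ at all scales (Theorem~\ref{ball}). Consequently the modules of $s$-H\"older functions have metric entropy of order $\eps^{-d/s}$, the same as the functions (Corollary~\ref{entropy}). Persistence spaces have entropy $o(\eps^{-2n})$, whatever $d$ is. Hence they satisfy no inverse Lipschitz inequality when $d\ge2n$, for any stable distance and even if all homology degrees are used (Theorem~\ref{nogo}). This makes quantitative the distinction from which \cite{CL} starts: persistent Betti numbers have a concise description and modules do not.

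{\em Outline.} Section~\ref{background} fixes notation. Section~\ref{wells} contains the probabilistic estimates, from which the main theorem is deduced in Section~\ref{inverse}. Section~\ref{designed} gives the deterministic construction, and Section~\ref{spaces} treats persistence spaces. Section~\ref{discussion} discusses what remains open.

\section{Background on persistence}\label{background}

Throughout, $X=[0,1]^d$ with $d\ge1$, functions are continuous, and homology has coefficients in a fixed field. Distances in $\R^d$ and $\R^n$ are taken in the max-norm, and cubes are closed and axis-parallel. We write $u\preceq v$ (resp.\ $u\prec v$) if $u_i\le v_i$ (resp.\ $u_i<v_i$) for all $i$. A number added to a vector is added to each coordinate. For $F:X\to\R^n$ and $Y\subseteq X$ we put
$$
\osc_YF=\sup_{x,y\in Y}\|F(x)-F(y)\|_\infty,\qquad
[F]_s=\sup_{x\ne y}\frac{\|F(x)-F(y)\|_\infty}{\|x-y\|_\infty^s}.
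$$
Sublevel sets are denoted by $X\langle F\prec u\rangle$, $X\langle F\preceq u\rangle$, $X\langle F_1<c\rangle$, and so on.

\begin{defi}[Interleaving distance]
The \emph{module} of $F$ is the family of vector spaces $M_F(u)=H_0(X\langle F\prec u\rangle)$, $u\in\R^n$, with the maps induced by inclusions. An \emph{$\eta$-interleaving} of $F$ and $G$ consists of linear maps $\varphi:M_F(u)\to M_G(u+\eta)$ and $\psi:M_G(u)\to M_F(u+\eta)$, natural in $u$, such that $\psi\varphi$ and $\varphi\psi$ are the maps induced by inclusions. The infimum of the $\eta$ for which one exists is $d_I(F,G)$.
\end{defi}

The components of $X\langle F\prec u\rangle$ form a basis of $M_F(u)$, and inclusions give $d_I(F,G)\le\|F-G\|_\infty$. Closed sublevel sets and \v Cech homology, as used in \cite{CL}, lead to the same distance. Indeed, both versions are stable, and they agree on piecewise linear functions, which are dense.

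We shall use the following elementary facts.
\begin{description}
\item[(F1)] Adding the same vector to $F$ and $G$ preserves $\eta$-interleavings. Multiplying both by $\rho>0$ turns them into $\rho\eta$-interleavings.
\item[(F2)] If $F$ and $G$ are $\eta$-interleaved, so are $(F_i,F_j)$ and $(G_i,G_j)$. To see this, fix the other coordinates of $u$ above all values of $F$ and $G$.
\item[(F3)] If $Y$ is compact and $\min_YG_i\le\min_YF_i+\eta$, then $G_i-F_i\le\eta$ at the point of $Y$ where $G_i$ is least.
\item[(F4)] If $F$ and $G$ are $\eta$-interleaved, then $\|F-G\|_\infty\le\eta+\osc_X(F-G)$. Indeed, $\varphi$ does not kill the class of a point, because $\psi\varphi$ does not. So (F3) applies with $Y=X$, and we may exchange $F$ and $G$.
\end{description}

The \emph{persistent Betti numbers} (PBNs) of $F$ are the ranks of the maps $\check H_k(X\langle F\preceq u\rangle)\to\check H_k(X\langle F\preceq v\rangle)$, for $u\prec v$. In each degree $k$ they determine the persistence space and are determined by it \cite{CL}.

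\begin{defi}[Stable distance]
A \emph{stable distance between persistence spaces} is a pseudo-distance $D$ on functions $X\to\R^n$ such that $D(F,G)\le\|F-G\|_\infty$, and $D(F,G)=0$ whenever $F$ and $G$ have the same PBNs in every degree.
\end{defi}

The Hausdorff distance of \cite{CL} and the matching distance of \cite{CDFFL}, maximized over all degrees, are examples.

The \emph{$\eps$-entropy} of a pseudo-metric space is the logarithm of the largest size of a subset whose mutual distances exceed $\eps$. By the theorem of Kolmogorov and Tikhomirov \cite{KT}, for $0<s\le1$ and $R>0$ the set
$$
\mathcal H^s_R=\{f:X\to\R^n:\ \|f\|_\infty\le R,\ [f]_s\le R\}
$$
has $\eps$-entropy of order $\eps^{-d/s}$ in the uniform distance, as $\eps\to0$.

\section{Wells of a fractional Brownian field}\label{wells}

A \emph{fractional Brownian field} of index $s\in(0,1)$ is a continuous centered Gaussian field $B:\R^d\to\R^n$ with independent coordinates and $\mathbb E(B_i(x)-B_i(y))^2=|x-y|^{2s}$, where $|\cdot|$ is the Euclidean norm. It is almost surely H\"older on $X$ with every exponent less than $s$. Additive constants do not matter by (F1), so we normalize $B(x_*)=0$ at $x_*=(-2,\dots,-2)$.

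In this section $n=2$. We show that $B$ has wells of a prescribed shape everywhere (Proposition~\ref{dense}), that it has no long flat valleys (Proposition~\ref{valleys}), and that the depths inside a well are not repeated elsewhere (Proposition~\ref{unique}).

\subsection{Gaussian estimates}
The estimates of this subsection are standard in kind. The constants $c,C,C_0>0$ depend only on $d$ and $s$. Let $I=[-1,1]^d$. The \emph{double} of a cube is the concentric cube of twice the side.

\begin{lem}\label{split}
Let $\chi:\R^d\to\R^2$ be smooth and supported in $I$. Let $0<\ell\le1$, and let $z_1,\dots,z_N\in X$ be such that the cubes $z_i+\ell I$ are disjoint. Put $h_i(x)=\ell^s\chi((x-z_i)/\ell)$. If $0<\sigma\le c/\|\chi\|_{H^{d+1}}$, then $B$ has the law of
$$B'+\sigma\sum_i\xi_ih_i,$$
where the $\xi_i$ are independent standard normal variables and $B'$ is a continuous centered Gaussian field independent of them.
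\end{lem}

\begin{proof}
Let $\nu$ be a finitely supported $\R^2$-valued measure of total mass zero. By the spectral representation of $B$, the variance of $\int B\cdot d\nu$ is a constant times $\int|\hat\nu(\omega)|^2|\omega|^{-d-2s}d\omega$. For $h=\sum y_ih_i$, the integral $\int|\hat h(\omega)|^2|\omega|^{d+2s}d\omega$ is unchanged by rescaling to $\ell=1$. It is then at most a constant times the squared Sobolev norm $H^{d+1}$, which is additive over disjoint supports. So it is at most $C\|\chi\|_{H^{d+1}}^2\sum y_i^2$. The Cauchy--Schwarz inequality and the supremum over unit vectors $y$ give
$$
\sigma^2\sum_i\Big(\int h_i\cdot d\nu\Big)^2\le\operatorname{Var}\int B\cdot d\nu .
$$
The condition on the mass can be dropped, since $B$ and the $h_i$ vanish at $x_*$. Hence the covariance of $B$ minus $\sigma^2\sum h_i\otimes h_i$ is a covariance. The corresponding field $B'$ has increments of no greater variance than those of $B$, so it has a continuous version.
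\end{proof}

\begin{cor}\label{minima}
Let $Q_1,\dots,Q_N\subseteq X$ be cubes of side $\ell$ with disjoint doubles, and let $j\in\{1,2\}$. Let $m_1,\dots,m_N$ be random variables determined by the other coordinate of $B$ and by the values of $B_j$ outside the doubles. The probability that the $N$ numbers $\min_{Q_i}B_j-m_i$ are finite and lie in some interval of length $y$ is at most $(Cy\ell^{-s})^{N-1}$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{split} with $\chi_j=1$ on $\frac12I$ and the other coordinate of $\chi$ zero. Given $B'$, the $m_i$ are fixed, and the minima $\min_{Q_i}B'_j+\sigma\ell^s\xi_i$ are independent with densities at most $1/(\sigma\ell^s)$.
\end{proof}

\begin{lem}\label{oscillation}
Let $Y$ be a coordinate of $B$, or of a field $B'$ from Lemma~\ref{split}. Let $Q_1,\dots,Q_N$ be cubes of side $\ell$ at mutual distances at least $\Lambda\ell$, with $\Lambda\ge1$. For $y\ge C_0$,
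$$
\mathbb P\Big(\frac1N\sum_i\osc_{Q_i}Y\ge y\ell^s\Big)\le\exp\Big(-\frac{cy^2}{N^{-1}+\Lambda^{2s-2}}\Big).
$$
\end{lem}

\begin{proof}
The average is the supremum of $N^{-1}\sum(Y(x_i)-Y(x_i'))$ over $x_i,x_i'\in Q_i$. Its expectation is at most $C\ell^s$, by Dudley's bound \cite[Theorem 1.3.3]{AT}. The covariance of two increments of $B_j$ in different cubes is half a mixed second difference of $|\cdot|^{2s}$, so its absolute value is at most $C\ell^2(\Lambda\ell)^{2s-2}$. The variables in the supremum therefore have variance at most $C\ell^{2s}(N^{-1}+\Lambda^{2s-2})$. This remains true for $B'$, whose covariance is smaller. Now apply the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}: a Gaussian supremum with maximal variance $v$ exceeds its mean by $x$ with probability at most $e^{-x^2/2v}$.
\end{proof}

\subsection{Wells and their signatures}
Fix $\gamma\in(0,1)$ and an integer $T$ with $\gamma(T-1)\ge3+3d/s$. From now on constants may also depend on $\gamma$ and $T$. For small $\eps>0$ put
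$$
\ell=\eps^{(1-\gamma)/s},\qquad r=\eps^{-\gamma}\ell,\qquad a=320\,C_0\ell^s,\qquad K=\delta\sqrt{\log(1/\eps)},
$$
where the constant $\delta>0$ is chosen in the proof of Proposition~\ref{dense}. As $\eps\to0$, both $a/\eps$ and $K$ tend to infinity.

Choose congruent cubes $V_1,\dots,V_T$ with disjoint doubles in the interior of $\frac12I$. Choose also smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\chi_i$ equals $1$ on $V_i$ and is supported in the double of $V_i$;
\item $\chi_i'$ is supported in $V_i$ and attains the value $1$;
\item $\Omega$ equals $1$ on the boundary of $\frac34I$ and is supported in $I\setminus\frac12I$.
\end{itemize}
Our model for a well is
$$
\Psi=\Big(K\Omega-\sum_{i}(T+1-i)\chi_i,\ -\sum_i i\,\chi_i'\Big).
$$
It has a high wall in the first coordinate. Inside the wall are $T$ pits, whose first coordinates increase with $i$ while their second coordinates decrease.

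Tile $X$ by equal cubes of side between $r/2$ and $r$. In each tile fix at least $c\eps^{-\gamma d/2}$ cubes $Z=z+\ell I$ at mutual distances at least $2\ell\eps^{-\gamma/2}$. We call them \emph{blocks}. There are at most $\eps^{-d/s}$ blocks in all. The \emph{core} of $Z$ is $z+\frac\ell2I$.

\begin{defi}[Well]
A block $Z=z+\ell I$ is a \emph{well} if, for some $b\in\R^2$,
$$\|B(z+\ell x)-b-a\Psi(x)\|_\infty\le a/20\qquad\text{for all }x\in I.$$
The \emph{signature} of a block consists of the $T$ numbers $\mu_i(Z)=\min_{z+\ell V_i}B_2$.
\end{defi}

\begin{prop}\label{dense}
With probability $1-O(\eps)$, every tile contains a well.
\end{prop}

\begin{proof}
Apply Lemma~\ref{split} to the blocks of one tile, with $\chi=320\,C_0\Psi$. We may take $\sigma=c/K$. By Lemma~\ref{oscillation}, outside an event of probability at most $2\exp(-\eps^{-c})$, each coordinate of $B'$ has average oscillation less than $2C_0\ell^s$ on these blocks. In that case $\osc B'\le8C_0\ell^s=a/40$ on at least half of them.

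Such a block is a well as soon as its coefficient satisfies $|\sigma\xi_i-1|\le1/(40(K+T))$. These events are independent of each other and of $B'$. Each has probability at least $\exp(-C_1K^2)$, where $C_1$ does not depend on $\delta$. Choose $\delta$ so that $C_1\delta^2=\gamma d/4$. This probability is then $\eps^{\gamma d/4}$, and the probability that all the events fail is at most $\exp(-c\eps^{-\gamma d/4})$. The number of tiles is polynomial in $1/\eps$, so the claim follows.
\end{proof}

Next, tile $X$ by \emph{cells} of side $\ell_1\in[K_0\ell,2K_0\ell]$, where $K_0\ge1$ is a constant chosen below. Put $L=\lceil\log^2(1/\eps)\rceil$. A \emph{chain} is a sequence of $L$ distinct cells in which consecutive cells intersect. A cell $Q$ is \emph{rough} if $\osc_QB_1>(K-3)a$.

\begin{prop}\label{valleys}
With probability $1-O(\eps)$, there is no chain such that the numbers $\min_QB_1$, for the cells $Q$ of the chain that are not rough, lie in an interval of length $(T+3)a$.
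\end{prop}

\begin{proof}
We use a Peierls argument. Consider first the event that some chain has at least $L/2$ cells whose minima lie in such an interval. By sorting the positions of the cells modulo $3$, we find $m=\lceil L/(2\cdot3^d)\rceil$ of them with disjoint doubles. There are at most $\eps^{-d/s}3^{dL}2^L$ choices of the chain and of these cells. By Corollary~\ref{minima}, each choice has probability at most $(CK_0^{-s})^{m-1}$, with $C$ independent of $K_0$. For $K_0$ large, the total is at most $\eps^{-d/s}e^{-L}=O(\eps)$.

It remains to show that, with probability $1-O(\eps)$, no chain has more than $L/2$ rough cells. For small $\eps$ we have $(K-3)a\ge c\sqrt{\log(1/\eps)}\,\ell_1^s$. By Lemma~\ref{oscillation} we can choose constant integers $N,\Lambda$ such that $N$ given cells at mutual distances at least $\Lambda\ell_1$ are all rough with probability at most $\eps^{d/s+2}$. At most $\eps^{-d/s}(2L+1)^{dN}$ such families lie on a chain. So, with probability $1-O(\eps)$, none of them is entirely rough. Taking a maximal separated family of rough cells, we see that each chain then has at most $N(2\Lambda+3)^d\le L/2$ rough cells.
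\end{proof}

Finally, fix a set $\Gamma\subset X$ of $O(\eps^{-2d/s})$ points that comes within $\eps^{2/s}$ of every point of $X$. A \emph{candidate} is a pair $(w,S)$, where $w\in\eps\Z$, $|w|\le1/\eps$, and $S$ is a component of $X\langle B_1<w\rangle$ that meets $\Gamma$. For $i=1,\dots,T$ we put
$$
m_i(w,S)=\inf\{B_2(y):\ y\in S,\ B_1(y)<w-(T+1-i)a\}.
$$

\begin{prop}\label{unique}
With probability $1-O(\eps)$, the following holds for every block $Z$ and every candidate $(w,S)$. If the $T$ numbers $\mu_i(Z)-m_i(w,S)$ are finite and lie in an interval of length $6\eps$, then $S$ meets the core of $Z$.
\end{prop}

\begin{proof}
Fix $Z$, $w$ and a point of $\Gamma$. The component $S$ containing this point, if there is one, is determined by $B_1$. When $S$ misses the core, the $m_i(w,S)$ are determined by $B_1$ and the values of $B_2$ outside the core. By Corollary~\ref{minima}, the statement fails for this choice with probability at most $(C\eps\ell^{-s})^{T-1}=O(\eps^{\gamma(T-1)})$. There are $O(\eps^{-2-3d/s})$ choices.
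\end{proof}

\section{Inverse stability of persistence modules}\label{inverse}

Our main result can now be stated.

\begin{thm}[Inverse Stability Theorem]\label{main}
Let $n\ge2$, $0<s<t\le1$ and $1<\theta<t/s$. Let $B$ be an $\R^n$-valued fractional Brownian field of index $s$. Almost surely, for every $R>0$ there is $C<\infty$ such that, for all $f,g:X\to\R^n$ with $[f]_t,[g]_t\le R$, the distance $\Delta=d_I(B+f,B+g)$ satisfies
$$
\Delta\le\|f-g\|_\infty\le\min\{\Delta+C\Delta^\theta,\ C\Delta\}.
$$
\end{thm}

By (F1), the same holds for $\rho B$ with any $\rho>0$. The proof combines Section~\ref{wells} with one algebraic fact: an interleaving, although it is only linear, assigns to each component a single component with nearly the same birth curve. Expanding the identity through an interleaving in this way is a familiar device; see for instance \cite{BBK}.

\begin{lem}[Transfer of components]\label{transfer}
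Let $F,G:X\to\R^2$ be $\eta$-interleaved, and let $c+2\eta\le c'$. Let $P\subseteq P'$ be components of $X\langle F_1<c\rangle$ and $X\langle F_1<c'\rangle$. Then there are components $E\subseteq E'$ of $X\langle G_1<c+\eta\rangle$ and $X\langle G_1<c'-\eta\rangle$ such that, for every $u\in\R^2$:
\begin{enumerate}
\item[$(i)$] if $P$ meets $X\langle F\prec u\rangle$, then $E$ meets $X\langle G\prec u+\eta\rangle$;
\item[$(ii)$] if $E'$ meets $X\langle G\prec u\rangle$, then $P'$ meets $X\langle F\prec u+\eta\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega$ exceed all values of $F_2$ and $G_2$, so that $[P]\in M_F(c,\omega)$. Write $\varphi[P]=\sum_E\alpha_E[E]$. For each $E$, let $E'$ be the component of $X\langle G_1<c'-\eta\rangle$ containing it. In $M_F(c',\omega+2\eta)$ we have $\sum_E\alpha_E\psi[E']=[P']$. So there is an $E$ such that $\alpha_E\ne0$ and the coefficient of $[P']$ in $\psi[E']$ is not zero.

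For $(i)$, let $x\in P$ with $F(x)\prec u$. After decreasing $u$ we may assume $u\preceq(c,\omega)$. By naturality, $\varphi[P]$ is the image of $\varphi[x]\in M_G(u+\eta)$, which is a combination of points of $X\langle G\prec u+\eta\rangle$. Since $\alpha_E\neq0$, one of these points lies in $E$. Statement $(ii)$ follows in the same way from the coefficient of $[P']$ in $\psi[E']$.
\end{proof}

In the next proposition $n=2$, and the notation is that of Section~\ref{wells}.

\begin{prop}\label{core}
Suppose that $B$ satisfies the conclusions of Propositions~\ref{dense}, \ref{valleys} and~\ref{unique}, and that
\begin{equation}\label{small}
\begin{gathered}
\eps\le a/100,\quad (T+3)a\le 1,\quad K\ge T+4,\quad L\ell_1\le r,\quad R\,r^t\le\eps,\\
\max_X|B_1|\le1/\eps-1,\quad
|B_1(x)-B_1(y)|<\eps\ \text{ if }x,y\in X,\ \|x-y\|_\infty\le\eps^{2/s}.
\end{gathered}
\end{equation}
If $[f]_t,[g]_t\le R$, and $F=B+f$ and $G=B+g$ are $\eta$-interleaved with $\eta\le\eps$, then $g_1-f_1\le\eta+2Rr^t$ on $X$.
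\end{prop}

\begin{proof}
On any set of diameter at most $r$, the oscillations of $f$ and $g$ are at most $\eps$. Fix a tile and a well $Z=z+\ell I$ in it. It suffices to find a point of $Z$ at which $g_1-f_1\le\eta$. By (F1) we may assume $f(z)=-b$, so that
\begin{equation}\label{profile}
\|F(z+\ell x)-a\Psi(x)\|_\infty\le a/10\qquad(x\in I).
\end{equation}
Put $W=z+\frac34\ell I$ and $U_i=z+\ell V_i$.

Let $c=a/4$ and $c'=(K-1)a$. By \eqref{profile}, the core of $Z$ lies in a component $P$ of $X\langle F_1<c\rangle$. The component $P'\supseteq P$ of $X\langle F_1<c'\rangle$ misses $\partial W$, so $P'\subseteq W$. Take $E\subseteq E'$ from Lemma~\ref{transfer}. Part $(ii)$ of the lemma and \eqref{profile} give
\begin{equation}\label{floor}
G_1\ge-(T+1)a\quad\text{on }E'.
\end{equation}
Let $E''$ be the component of $X\langle G_1<a\rangle$ containing $E$. Then $E\subseteq E''\subseteq E'$. We shall prove that $E''\subseteq W$.

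\emph{Step 1: $E''$ has diameter at most $r$.}
Otherwise its diameter exceeds $L\ell_1$. As it is connected, there is a chain all of whose cells meet it. Let $Q$ be a cell of this chain that is not rough. On $Q$ we have
$$G_1<a+(K-3)a+\eps<c'-\eta,$$
so $Q\subseteq E'$. By \eqref{floor}, $\min_QG_1\in[-(T+1)a,a]$. The oscillation of $g$ on the whole chain is at most $\eps$. Hence the numbers $\min_QB_1$ lie in an interval of length $(T+3)a$, contrary to Proposition~\ref{valleys}.

\emph{Step 2: $E$ lies in a candidate.}
Fix $y_0\in E$. By Step 1, $g$ is within $\eps$ of $g(y_0)$ on the closure of $E''$. Choose $w\in\eps\Z$ with $|w+g_1(y_0)-a/2|\le\eps$. On $E$ we have
$$B_1<a/4+\eta-g_1(y_0)+\eps<w-\eps.$$
So $E$ lies in a component $S$ of $X\langle B_1<w\rangle$. On the boundary of $E''$ in $X$ we have $G_1=a$, and hence $B_1>w$. Thus $E\subseteq S\subseteq E''$.

By \eqref{small}, $S$ contains the segment from $y_0$ to a nearest point of $\Gamma$. By \eqref{floor}, $|w-B_1(y_0)|\le(T+3)a\le1$, so $|w|\le1/\eps$. Therefore $(w,S)$ is a candidate.

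\emph{Step 3: this candidate repeats the signature of $Z$.}
Put $\tau_i=a/2-(T+1-i)a$ and $\nu_i=\min_{U_i}F_2$. By \eqref{profile}, $F_1\le\tau_i-0.4a$ on $U_i$, and $F_1\ge\tau_i+0.4a$ on $U_k$ for $k>i$. Moreover $\nu_i\le-(i-0.1)a$, while $F_2\ge-(i-0.9)a$ on $W\setminus(U_i\cup\dots\cup U_T)$. Consequently
\begin{equation}\label{front}
x\in W,\quad F_1(x)<\tau_i+0.4a\quad\Longrightarrow\quad F_2(x)\ge\nu_i.
\end{equation}

Apply Lemma~\ref{transfer}$(i)$ to a point of $U_i\subseteq P$ where $F_2=\nu_i$. For every $\rho>0$ we obtain a point $y\in E$ with $G_1(y)<\tau_i-0.3a$ and $G_2(y)<\nu_i+\eta+\rho$. This point satisfies $B_1(y)<w-(T+1-i)a$. Hence
$$m_i(w,S)\le\nu_i-g_2(y_0)+2\eps.$$
Conversely, let $y\in S$ satisfy $B_1(y)<w-(T+1-i)a$. Then $y\in E'$ and $G_1(y)<\tau_i+2\eps$. Lemma~\ref{transfer}$(ii)$ and \eqref{front} give $G_2(y)\ge\nu_i-\eta$. Hence
$$m_i(w,S)\ge\nu_i-g_2(y_0)-2\eps.$$
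Finally, $|\nu_i-\mu_i(Z)-f_2(z)|\le\eps$. So all the numbers $\mu_i(Z)-m_i(w,S)$ are within $3\eps$ of $g_2(y_0)-f_2(z)$. By Proposition~\ref{unique}, $S$ contains a point $y_1$ of the core of $Z$.

\emph{Step 4: conclusion.}
Since $Z$ is a well, $B_1(x)-B_1(y_1)\ge(K-0.1)a$ for $x\in\partial W$. Applying \eqref{floor} at $y_1$, we get $G_1\ge(K-T-2)a>a$ on $\partial W$. So the connected set $E''$, which contains $y_1$, lies in $W$.

By \eqref{profile}, the minimum of $F_1$ on $W$ is attained in the core, hence in $P$. Since $E\subseteq W$, Lemma~\ref{transfer}$(i)$ gives $\min_WG_1\le\min_WF_1+\eta$. By (F3), $g_1-f_1\le\eta$ at some point of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first inequality is stability. Choose $\gamma\in(0,1)$ so small that $t((1-\gamma)/s-\gamma)>\theta$. Then $r^t=o(\eps^\theta)$. Let $\eps$ run through the negative powers of $2$. By the Borel--Cantelli lemma, almost surely the conclusions of Propositions~\ref{dense}, \ref{valleys} and~\ref{unique} hold for all small $\eps$ and for every ordered pair $(B_i,B_j)$ with $i\ne j$. Almost surely $B$ is also H\"older with an exponent greater than $s/2$. Fix such a realization. For every $R$, the conditions \eqref{small} then hold for all small $\eps$ and all these pairs.

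Suppose that $B+f$ and $B+g$ are $\eta$-interleaved, with $\eta>0$ small, and take $\eps\in[\eta,2\eta)$. By (F2), Proposition~\ref{core} applies to each ordered pair of coordinates, and also with $f$ and $g$ exchanged. So there is $\eta_0\in(0,1)$, independent of $f$ and $g$, such that for $\eta<\eta_0$
$$\|f-g\|_\infty\le\eta+2Rr^t\le\eta+\eta^\theta.$$
If $\Delta<\eta_0$, let $\eta$ decrease to $\Delta$. If $\Delta\ge\eta_0$, then (F4) gives $\|f-g\|_\infty\le\Delta+2R$, which implies both upper bounds for a suitable $C$.
\end{proof}

\begin{rem}
The natural pseudo-distance of size theory is the infimum of $\|F-G\circ h\|_\infty$ over homeomorphisms $h$ of $X$ (cf.\ \cite{FM}). It lies between $d_I(F,G)$ and $\|F-G\|_\infty$. For the functions in Theorem~\ref{main}, the degree zero module therefore computes it up to an error $C\Delta^\theta$.
\end{rem}

\begin{rem}
No inverse inequality holds for $t<s$. If $h$ is a diffeomorphism of $X$ other than the identity, then $g=B\circ h-B$ is almost surely $t$-H\"older and non-zero, while $d_I(B,B+g)=0$.
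\end{rem}

\section{Balls on which persistent homology is almost isometric}\label{designed}

We now replace the noise by a deterministic function that lies in the same H\"older class as the perturbations.

\begin{thm}\label{ball}
Let $n\ge2$, $0<s<1$ and $\delta>0$. There is $\kappa:X\to\R^n$ with $[\kappa]_s<\infty$ such that, whenever $[f]_s,[g]_s\le1$,
$$
d_I(\kappa+f,\kappa+g)\le\|f-g\|_\infty\le(1+\delta)\,d_I(\kappa+f,\kappa+g).
$$
\end{thm}

Instead of giving each well its own signature, we link all wells of a given size into one string. A well is then identified by its distance from the end. The argument is modelled on the description of maps between string modules \cite{CB}.

Divide $X$ into $L=N^d$ equal cubes $Q_1,\dots,Q_L$, ordered back and forth along rows so that consecutive cubes share a facet. We call the common facet of $Q_i$ and $Q_{i+1}$ \emph{gate $i$}. Let $q_i$ be its center, and let $p_i$ be the center of $Q_i$. With $e=(1,-1)$, put
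$$b_i=(-1)^i10e,\qquad c_i=(100,100)+(-1)^i20e.$$
Define $\kappa_N:X\to\R^2$ as follows.
\begin{itemize}
\item On the boundaries of the cubes, outside the gates, it equals $(200,200)$.
\item On gate $i$, it is affine along each segment from $q_i$ to the relative boundary, going from $c_i$ to $(200,200)$. (For $d=1$ the gate is a point, with value $c_i$.)
\item On $Q_i$, it is affine along each segment from $p_i$ to the boundary, with $\kappa_N(p_i)=b_i$.
\end{itemize}
Then $\|\kappa_N\|_\infty\le200$ and $[\kappa_N]_1\le CN$, with $C$ independent of $N$. On $\partial Q_i$, both coordinates of $\kappa_N-b_i$ lie in $[70,210]$. Hence, on $Q_i$, they increase along rays from $p_i$, and neither exceeds three times the other. The levels of the two gates of $Q_i$, relative to its center, are
\begin{equation}\label{offsets}
c_i-b_i=(100,100)+(-1)^i10e,\qquad c_{i-1}-b_i=(100,100)-(-1)^i30e.
\end{equation}
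These expressions take four values. If $o$ and $o'$ are two different ones, then $o\prec o'+9$ is false.

\begin{lem}[Rigidity of the string]\label{string}
Let $f,g:X\to\R^2$ have oscillation at most $1$ on each $Q_i$. If $F=\kappa_N+f$ and $G=\kappa_N+g$ are $\eta$-interleaved with $\eta\le1$, then $|\min_{Q_i}F_m-\min_{Q_i}G_m|\le\eta$ for all $i$ and $m=1,2$.
\end{lem}

\begin{proof}
Put $u_i=F(p_i)$ and $v_j=G(p_j)$. On $Q_j$ we have $G\succeq v_j-1$, and on the segment from $y\in Q_j$ to $p_j$ we have $G\preceq G(y)+1$. The analogous statements hold for $F$.

Assign each point of $X$ to one cube containing it. Say that a union of cubes is \emph{sealed} for an open set $O$ if its boundary in $X$ misses $O$. In that case, homologous $0$-chains of $O$ have the same sum of coefficients over the points assigned to this union. For example, $Q_i$ is sealed for $X\langle F\prec u_i+60\rangle$ and for $X\langle G\prec v_i+60\rangle$.

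Regard $[p_i]$ as an element of $M_F(u_i+1)$, and represent $\varphi[p_i]$ by a $0$-chain $z_i$ in $X\langle G\prec u_i+2\rangle$. Let $\varphi_{ij}$ be the sum of the coefficients of $z_i$ at the points assigned to $Q_j$. Define $z'_j$ and $\psi_{ji}$ symmetrically. Then
\begin{equation}\label{support}
\varphi_{ij}\ne0\ \Longrightarrow\ v_j\prec u_i+3,\qquad
\psi_{ji}\ne0\ \Longrightarrow\ u_i\prec v_j+3.
\end{equation}
Call $(i,j)$ \emph{linked} if $\varphi_{ij}\psi_{ji}\ne0$.

\emph{Every $i$ is linked to some $j$.}
The chain $z_i$ is homologous to $\sum_j\varphi_{ij}p_j$ in $X\langle G\prec u_i+3\rangle$. Applying $\psi$ at $u_i+4$, we find that $\sum_j\varphi_{ij}z'_j$ is homologous to $p_i$ in $X\langle F\prec u_i+5\rangle$. The cube $Q_i$ is sealed for this set, so $\sum_j\varphi_{ij}\psi_{ji}=1$.

\emph{If $(i,j)$ is linked and $i<L$, then $j<L$ and $(i+1,j+1)$ is linked.}
Along the broken line $p_iq_ip_{i+1}$ we have $F\preceq u_i+(c_i-b_i)+2$. Hence $z_i$ and $z_{i+1}$ are homologous in
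$$O=X\langle G\prec u_i+(c_i-b_i)+4\rangle.$$
By \eqref{support}, every point $y\in O$ that lies in $Q_j$ or $Q_{j+1}$ satisfies
\begin{equation}\label{gate}
\kappa_N(y)-b_j\prec(c_i-b_i)+9.
\end{equation}
Also $\varphi_{i+1,j}=0$. Otherwise \eqref{support} would give $u_i\prec u_{i+1}+6$, and hence $b_i\prec b_{i+1}+8$, which is false. Likewise $\varphi_{i,j+1}=0$ if $j<L$.

Since $\varphi_{ij}\ne\varphi_{i+1,j}$, the cube $Q_j$ is not sealed for $O$. By \eqref{gate} and \eqref{offsets}, a point of $O$ on its boundary can only lie on gate $j$, and only if $j\equiv i\pmod2$. In particular $j<L$, and \eqref{gate} becomes $\kappa_N(y)\prec c_j+9$. On the boundary of $Q_j\cup Q_{j+1}$ we have $\kappa_N\succeq c_{j+1}=c_{j-1}$, so this union is sealed for $O$. Thus
$$\varphi_{ij}+\varphi_{i,j+1}=\varphi_{i+1,j}+\varphi_{i+1,j+1},$$
which means $\varphi_{i+1,j+1}=\varphi_{ij}\ne0$. Exchanging $F$ and $G$ gives $\psi_{j+1,i+1}\ne0$.

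The same exchange shows that, for a linked pair, $j<L$ implies $i<L$. By iteration, the two indices of a linked pair reach $L$ together. So they are equal, and $(i,i)$ is linked for every $i$.

Now let $x$ minimize $F_m$ on $Q_i$. The $m$th coordinate of $\kappa_N(x)-b_i$ is at most $1$, so the other is at most $3$. Hence $F(x)\preceq u_i+4$, and $F\preceq u_i+5$ on the segment from $x$ to $p_i$. For $0<\rho<1$, the class $\varphi[x]$ is represented by a chain in $X\langle G\prec F(x)+\rho+\eta\rangle$. This chain is homologous to $z_i$ in $X\langle G\prec u_i+7\rangle$, for which $Q_i$ is sealed by \eqref{support}. Since $\varphi_{ii}\ne0$, it has a point in $Q_i$. Letting $\rho\to0$ gives $\min_{Q_i}G_m\le\min_{Q_i}F_m+\eta$. The other inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
By (F2) it suffices to treat $n=2$, and then to repeat the second coordinate of $\kappa$. For an integer $N\ge2$ and a number $A\ge2$, put $a_m=AN^{-ms}$ and
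$$\kappa=\sum_{m\ge0}a_m\kappa_{N^m}.$$
On a cube of side $N^{-m}$, the sum of all terms except the $m$th has oscillation at most
$$Ca_m\sum_{p\ge1}\big(N^{-p(1-s)}+N^{-ps}\big).$$
Here we used the Lipschitz bound for the earlier terms and the uniform bound for the later ones. Fix $N$ so large that this is at most $a_m/2$. The $m$th term has oscillation at most $400a_m$, so $[\kappa]_s<\infty$. The oscillations of $f$ and $g$ on such a cube are at most $N^{-ms}\le a_m/2$.

Suppose that $\kappa+f$ and $\kappa+g$ are $\eta$-interleaved, with $\eta>0$. If $a_{m+1}<\eta\le a_m$, divide both functions by $a_m$ and apply Lemma~\ref{string}. By (F3),
$$\|f-g\|_\infty\le\eta+2N^{-ms}\le(1+2N^s/A)\,\eta.$$
If $\eta>a_0=A$, then (F4) gives $\|f-g\|_\infty\le\eta+2\le(1+2/A)\eta$. It remains to take $A\ge2N^s/\delta$.
\end{proof}

\begin{cor}\label{entropy}
For $n\ge2$, $0<s<1$ and $R>0$, the $\eps$-entropy of $(\mathcal H^s_R,d_I)$ is of order $\eps^{-d/s}$.
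\end{cor}

\begin{proof}
The upper bound follows from stability and \cite{KT}. For small $\rho>0$, the set $\rho(\kappa+\mathcal H^s_1)$ lies in $\mathcal H^s_R$. On this set $d_I$ is equivalent to the uniform distance, which gives the lower bound.
\end{proof}

\section{Persistence spaces in high dimension}\label{spaces}

In this section we show that no choice of noise, and no choice of distance, gives a similar theorem for persistence spaces when $d$ is large.

\begin{thm}\label{nogo}
Let $n\ge1$, $0<t\le1$ and $R>0$, and let $\kappa:X\to\R^n$ be H\"older with some positive exponent. There is $\zeta<2nt/d$ with the following property. For every stable distance $D$ between persistence spaces and every small $\eps>0$, there are $f,g\in\mathcal H^t_R$ with
$$D(\kappa+f,\kappa+g)\le\eps,\qquad\|f-g\|_\infty\ge\eps^\zeta.$$
In particular, if $d\ge2nt$, no inequality $\|f-g\|_\infty\le C\,D(\kappa+f,\kappa+g)$ holds on $\mathcal H^t_R$.
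\end{thm}

The proof is based on a count of persistence spaces. Bounding persistent ranks by means of a coarse complex is an idea from \cite{CEHM}, and the discretization below is close to that of \cite{CEFKL}.

\begin{prop}\label{count}
Let $0<s\le1$, $R>0$, $m=d/s$ and $\alpha=2n-1/(m+1)$. For small $\eps$, the set $\mathcal H^s_R$ can be divided into at most $\exp(C\eps^{-\alpha}\log(1/\eps))$ classes, each of diameter at most $\eps$ for every stable distance between persistence spaces. The constant $C$ depends only on $d,n,s,R$.
\end{prop}

\begin{proof}
It suffices to obtain diameter $2(R+1)\eps$. Triangulate $X$ by $O(\eps^{-m})$ simplices of diameter at most $\eps^{1/s}$. For $F\in\mathcal H^s_R$ and a simplex $\sigma$, let $w(\sigma)$ be the coordinatewise maximum of $F$ on $\sigma$, rounded up to $\eps\Z^n$. The simplices with $w(\sigma)\preceq u$ form a subcomplex $K_u$. Let $F'$ be linear on the barycentric subdivision, with value $w(\sigma)$ at the barycenter of $\sigma$. Then $\|F-F'\|_\infty\le(R+1)\eps$.

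In each simplex of the subdivision, the values of $F'$ at the vertices are totally ordered by $\preceq$. Those that are $\preceq u$ form an initial segment, and every point with $F'\preceq u$ has positive weight on this segment. Moving the remaining weight proportionally onto the segment does not increase $F'$. So $X\langle F'\preceq u\rangle$ deformation retracts onto $K_u$. The PBNs of $F'$ are therefore determined by the ranks $r_k(u,v)$ of $H_k(K_u)\to H_k(K_v)$, for $0\le k\le d$ and $u\preceq v$ in the grid $\eps\Z^n\cap[-R-\eps,R+\eps]^n$. We put two functions in the same class when these ranks agree. The classes have the required diameter, and it remains to count them.

Let $\rho=\eps^{1/(m+1)}$. There are $O(\rho\eps^{-2n})$ grid pairs with $\min_i(v_i-u_i)<\rho$. For each of them, $r_k(u,v)$ has $O(\eps^{-m})$ possible values.

Suppose instead that $v\succeq u+\rho$. Divide $X$ into cubes whose side is a small constant times $\rho^{1/s}$. On the union of those that meet $K_u$ we have $F\preceq u+\rho/2$, so for small $\eps$ this union lies between $K_u$ and $K_v$. It is a complex with $O(\rho^{-m})$ cells, and hence $r_k(u,v)=O(\rho^{-m})$. Now fix $v$ and $u_2,\dots,u_n$, which can be done in $O(\eps^{-2n+1})$ ways. The rank is a non-decreasing function of $u_1$, so it is specified by the positions of its $O(\rho^{-m})$ unit jumps among $O(1/\eps)$ points.

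The logarithm of the number of classes is thus at most
$$C\big(\rho\eps^{-2n}+\rho^{-m}\eps^{-2n+1}\big)\log(1/\eps)=2C\eps^{-\alpha}\log(1/\eps).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
For some $s\le t$ and some $R'$ we have $\kappa+\mathcal H^t_R\subseteq\mathcal H^s_{R'}$. Take $\alpha$ as in Proposition~\ref{count}, choose $\alpha'\in(\alpha,2n)$, and put $\zeta=\alpha't/d$. By \cite{KT}, $\mathcal H^t_R$ contains at least $\exp(c\eps^{-\alpha'})$ functions at mutual distances greater than $\eps^\zeta$. For small $\eps$ this exceeds the number of classes. So two of these functions fall in the same class after $\kappa$ is added.
\end{proof}

Theorems~\ref{main} and~\ref{nogo} together separate modules from persistence spaces on typical rough functions.

\begin{cor}
Let $n\ge2$ and $d\ge2n$, and let $B$ be a fractional Brownian field of any index. There is $\zeta<1$ such that, almost surely, for every stable distance $D$ and all small $\eps$, there are $1$-Lipschitz functions $f,g$ with
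$$D(B+f,B+g)\le\eps,\qquad d_I(B+f,B+g)\ge\eps^\zeta/2.$$
\end{cor}

\begin{rem}
For $n=1$, the bottleneck distance is a stable distance and coincides with $d_I$ in degree zero \cite{Le}. So Theorem~\ref{nogo} shows that Theorems~\ref{main} and~\ref{ball} are false for $n=1$ whenever $d\ge2$. In these dimensions, two is exactly the number of parameters required.
\end{rem}

\section{Discussion}\label{discussion}

We have shown that the degree zero module of a rough two-parameter filtration records every smoother perturbation of the function, at asymptotically its full size. On domains of high dimension, persistence spaces cannot do so.

The scope of these results should be kept in mind. The two functions in Theorem~\ref{main} share the same realization of the noise, and the constant $C$ depends on that realization. The theorem does not recover a signal from one observation with unknown noise. The wells it uses have small persistence, so it also says nothing about descriptors that discard short-lived features. Finally, we have worked only on the cube.

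Two questions remain open. The first is the borderline case $t=s$ for the fractional Brownian field, where the deterministic Theorem~\ref{ball} suggests that a weaker inequality may survive. The second concerns persistence spaces, for which we do not claim that the condition $d\ge2nt$ is sharp. For which $d$, $n$ and $t$ does some stable distance between persistence spaces satisfy an inverse Lipschitz inequality?

\end{document}
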